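\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\id}[1]{\mathbf{1}\left[#1\right]}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\overline{\mathcal{R}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\underline{\textbf{#1}}}

\title{Smoothed analysis of the Sinkhorn--Knopp algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the worst case, the Sinkhorn--Knopp algorithm needs $\Omega(1/\eps)$ iterations to scale a matrix to accuracy $\eps$. Known polynomial bounds in $\log(1/\eps)$ assume structure, such as density or a spectral gap. We show that a small random perturbation of the target marginals makes the algorithm a polynomial-time scheme for \emph{every} nonnegative matrix.

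Suppose that the matrix has $N$ rows and columns in total, that the marginals have average size $O(1)$, and that the noise has scale $\sigma\le1$. For the upper bound, we prove that with probability $1-\delta$ the algorithm stops within
\[
O\left(\frac{N^2\log N}{\sigma\delta}\left(D+\log\frac1\eps\right)\right)
\]
iterations. Here $D$ is the logarithmic range of the scaling factors, which is polynomially bounded on the same event. The rate of convergence does not depend on the entries of the matrix. In entropic optimal transport it is therefore uniform in the cost and in the regularization. For positive matrices with polynomially bounded entry ratio, the expected number of iterations is $\tilde O(N/\sigma)$.

For the lower bound, we show that the displayed estimate is tight in all of its parameters simultaneously, up to the factor $\log N$. As an application, the Sinkhorn--Knopp algorithm with repeated halving of the regularization computes the exact optimal transport cost in smoothed polynomial time.
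\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a nonnegative $m\times n$ matrix $A$ and positive vectors $r$ and $c$ with the same sum, the matrix scaling problem asks for positive diagonal matrices $X,Y$ such that $XAY$ has row sums $r$ and column sums $c$. The Sinkhorn--Knopp algorithm~\cite{SK67} corrects the rows and the columns in turn. It is the standard method for this problem in statistics and numerical analysis~\cite{Ide16}, and in entropic optimal transport~\cite{Cut13}, where $A=\exp(-C/\eta)$ for a cost matrix $C$ and a temperature $\eta$.

Let $\kappa$ be the ratio of the largest entry of $A$ to the smallest positive one. The algorithm reaches relative $\ell_1$-error $\eps$ in $O(\eps^{-2}\log(\kappa n))$ iterations~\cite{ANWR17,CK21}, and bounds proportional to $1/\eps$ are also known~\cite{DGK18,Wan26}. Polynomial dependence on $1/\eps$ is necessary even for $2\times2$ matrices~\cite{KK93}, so the algorithm is only pseudopolynomial. For positive matrices the error does decay geometrically~\cite{FL89}, but the guaranteed rate deteriorates polynomially in $\kappa$, that is, exponentially in $1/\eta$.

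He~\cite{He25} asked why an algorithm with this worst case works so well, and gave an answer for dense matrices. Above density $1/2$, doubly stochastic scaling takes $O(\log(n/\eps))$ iterations, while below it $\Omega(n/\eps)$ iterations may be needed for absolute error $\eps$. This was extended to general marginals in~\cite{He26a}. A second line of work expresses the rate through the spectral gap $g$ of the limit matrix. Knight~\cite{Kni08} identified the asymptotic rate, and He~\cite{He26b} recently proved the global bound $O((D+\log(n/\eps))/g)$ in the doubly stochastic case, where $D$ is the logarithmic size of the scaling factors. See~\cite{He26b} for further results of this kind.

Density fails for sparse matrices and for transport at low temperature, and the spectral bounds leave open how small $g$ usually is. Smoothed analysis~\cite{ST04} is the usual way to decide whether bad instances are typical: an adversary chooses the input, which is then slightly perturbed. This suggests two questions.
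\begin{itemize}
\item Does the Sinkhorn--Knopp algorithm have polynomial smoothed complexity, with no assumption on the matrix?
\item If so, what is the tight bound on its number of iterations?
\end{itemize}

\subsection{Main Results}

We answer the first question affirmatively, and the second up to a logarithmic factor.

We perturb the marginals and leave the matrix untouched. Perturbing the matrix would not be informative. Additive noise destroys sparsity, and multiplicative noise does not remove the hard instances: a triangular $2\times2$ matrix with uniform marginals has error $\Theta(1/k)$ after $k$ iterations, whatever its three nonzero entries are. Marginals, on the other hand, are often measured quantities such as histograms.

Let $N=m+n$. We assume that the bipartite support graph of $A$ is connected, since the algorithm treats components separately. Write $z=(r,c)$ and $h=\sum_ir_i=\sum_jc_j$. Let $\cK$ be the set of all $z$ to which $A$ can be scaled. It is an open convex cone in the hyperplane $\sum_ir_i=\sum_jc_j$. We call a random $z\in\cK$ \emph{$\sigma$-smooth} if it has a positive density $\rho$ on $\cK$ with
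\begin{equation}\label{eq-smooth}
|\log\rho(z)-\log\rho(z')|\le\norm{z-z'}_1/\sigma\qquad\text{for all }z,z'\in\cK.
\end{equation}
Log-Lipschitz noise is also used in the analysis of the simplex method~\cite{DH18}. Our bounds depend on the ratio of mass to noise,
\[
\Phi\triangleq\E[h]/\sigma,
\]
which we assume to be finite. The main example is the \emph{Laplace perturbation} of a point $\bar z$ in the closure of $\cK$, with density proportional to $\exp(-\norm{z-\bar z}_1/\sigma)$ on $\cK$. It adds Laplace noise to each coordinate and conditions on the instance being solvable. If the entries of $\bar z$ have average $O(1)$ and $\sigma\le1$, then $\Phi=O(N/\sigma)$. For positive matrices, the conditioning can be replaced by a renormalization of $c$; see the end of Section~\ref{sec-upper}.

The algorithm starts from the matrix $A^{(0)}$ obtained by scaling the rows of $A$ to $r$. It obtains $A^{(k)}$ from $A^{(k-1)}$ by scaling the columns to $c$ if $k$ is odd, and the rows to $r$ if $k$ is even. With $r(\cdot)$ and $c(\cdot)$ denoting row and column sums, let
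\[
e_k\triangleq\frac{\norm{r(A^{(k)})-r}_1+\norm{c(A^{(k)})-c}_1}{h},\qquad T(\eps)\triangleq\min\{k\mid e_k\le\eps\}.
\]
Write the exact scaling as $\pi=\diag(x)A^{(0)}\diag(y)$, and let $D\triangleq\log(\max_ix_i/\min_ix_i)$. Throughout, $\eps,\delta\in(0,1/2]$, and implicit constants are absolute.

\head{Upper bounds.} Our main theorem applies to all matrices.

\begin{theorem}\label{thm-main}
Let $A$ be a nonnegative matrix and let $z$ be $\sigma$-smooth. With probability at least $1-\delta$, for all $\eps$ simultaneously,
\[
T(\eps)=O\left(\frac{N\Phi\log N}{\delta}\left(D+\log\frac1\eps\right)\right).
\]
On the same event, $D=O(N\log(\kappa N\Phi/\delta))$. If $A$ is positive, then $D\le2\log\kappa$ always. Moreover,
\[
\E[T(\eps)]=O\left(N^2\Phi\log^2(\kappa N\Phi/\eps)\right).
\]
\end{theorem}

Thus the expected number of iterations is polynomial in $N$, $\Phi$, $\log\kappa$ and $\log(1/\eps)$. In the first bound the matrix enters only through $D$, which accounts for an initial delay. Each further digit of accuracy costs $\tilde O(N\Phi/\delta)$ iterations, regardless of the zero pattern and of the magnitudes of the entries. The proof also shows that the limit matrix has spectral gap $\Omega(\delta/(N\Phi\log N))$.

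For positive matrices with moderate $\kappa$, we can save a factor of $N$.

\begin{theorem}\label{thm-positive}
Let $A$ be a positive matrix, let $z$ be $\sigma$-smooth, and let $\ell=1+\log\kappa$. Then
\[
\E[T(\eps)]=O\left(\Phi\,\ell^2\log(\ell/\eps)\right).
\]
\end{theorem}

For example, the positive matrices of~\cite{He25} that need $\Omega(n/\eps)$ iterations have $\log\kappa=O(\log(n/\eps))$. After a Laplace perturbation of their marginals with $\sigma\le1$, they reach relative error $\eps/n$ in $O((n/\sigma)\log^3(n/\eps))$ expected iterations.

Both theorems are proved in Section~\ref{sec-upper}.

\head{Lower bounds.} The first bound of Theorem~\ref{thm-main} is attained, up to the factor $\log N$, by a bidiagonal matrix.

\begin{theorem}\label{thm-lower}
Let $n$ be sufficiently large, $\sigma\le1$ and $\delta\le1/32$, and put $M=n/(\sigma\delta)$. For every $\kappa\ge M^4$ there are an $n\times n$ matrix with entry ratio $\kappa$ and a Laplace perturbation with $\Phi\le3n/\sigma$ such that, with probability at least $\delta$, for all $\eps\le M^{-6}$,
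\[
T(\eps)=\Omega\left(\frac{n^2}{\sigma\delta}\left(n\log\kappa+\log\frac1\eps\right)\right)
=\Omega\left(\frac{N\Phi}{\delta}\left(D+\log\frac1\eps\right)\right).
\]
\end{theorem}

The factor $\Phi$ in Theorem~\ref{thm-positive} is also necessary.

\begin{theorem}\label{thm-lower-positive}
For all sufficiently small $\sigma$ and all $\kappa\ge\sigma^{-2}$, there are a positive $2\times2$ matrix with entry ratio $\kappa$ and a Laplace perturbation with $\Phi=\Theta(1/\sigma)$ such that $T(\sigma/6)=\Omega(\Phi\log\kappa)$ with probability $\Omega(1)$.
\end{theorem}

Noise therefore explains why convergence is geometric at a polynomial rate. It cannot give the logarithmic iteration counts of~\cite{He25}, for which some structure is needed. Our results also give nothing new for marginals that are exactly uniform. The lower bounds are proved in Section~\ref{sec-lower}.

\head{An application.} A common heuristic in optimal transport lowers the temperature geometrically and reuses the dual potentials~\cite{Sch19}. Let $C\in[0,W]^{m\times n}$ with $W\ge1$. Stage $0$ runs the algorithm on $\exp(-C/W)$ until the error is at most $\eps$. Stage $s\ge1$ does the same on the entrywise square of the previous output, and so solves the entropic problem at temperature $W/2^s$.

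\begin{theorem}\label{thm-application}
Let $z$ be $\sigma$-smooth, $S\ge1$, and $\eps\le c_0\delta/(SN^2\Phi)$ for a small absolute constant $c_0>0$. With probability at least $1-\delta$, stages $0,\dots,S$ take $O(SN^2\Phi\,\delta^{-1}\log^2(1/\eps))$ iterations in total. On the same event, if $C$ is integral and $2^S\ge10WN\log(N/\eps)$, then rounding the final potentials gives an exactly optimal dual solution of the unregularized transport problem.
\end{theorem}

For marginals of average size $O(1)$, this gives the exact transport cost after $\tilde O(N^3\log(2W)/(\sigma\delta))$ iterations. The closest earlier result is that of Chen et al.~\cite{CCLPR23}, who proved logarithmic dependence on the cost accuracy for such a schedule when the marginals are small integers. They handle general marginals by adding cost and capacity scaling. Theorem~\ref{thm-application} covers real marginals without these additions. Its proof is in Appendix~\ref{app-application}.

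\subsection{Technique Overview}

We view the limit $\pi/h$ as an electrical network on the rows and columns, and let $\cR$ be its largest effective resistance. A deterministic argument gives $T(\eps)=O(\cR(D+\log(1/\eps)))$. It combines the descent inequalities of~\cite{ANWR17,DGK18} with an electrical estimate, and plays the role that the spectral bound of~\cite{He26b} plays for uniform marginals. The main task is to bound $\cR$.

\head{Integrating over the scaling factors.} The resistance is large when some cut carries little mass. The marginals on one side of such a cut nearly balance, so any fixed cut is unlikely to be light. But there are exponentially many cuts, and the relevant ones depend on $z$ through a nonlinear system of equations.

We avoid this dependence by integrating over the logarithms of the scaling factors instead of over $z$. By the matrix-tree theorem, the Jacobian of this substitution is the spanning tree polynomial of $\pi$. The same polynomial is the denominator in Kirchhoff's formula for effective resistance, so the two cancel. What remains is a sum over spanning forests with two components. For each forest, we rescale one component against the other. This preserves the weight of the forest and changes the mass of its cut, while the density of $z$ stays nearly constant as long as that mass is $O(\sigma)$. Light cuts can thus be charged to cuts of mass about $\sigma$. Adding a cut edge turns the forest into a spanning tree, and each tree arises only $N-1$ times. This factor replaces the union bound.

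For linear programs, total unimodularity gives wide normal cones, a fact exploited by shadow simplex methods~\cite{BGR15,DH16}. Our estimate can be seen as an analogue at positive temperature, where there is no optimal basis. Earlier smoothed analyses of flow algorithms, such as~\cite{BCMR13,BCMRR15}, perturb the costs instead. Theorem~\ref{thm-positive} is simpler. It uses an integration by parts, in the spirit of the isolation lemma~\cite{MVV87}.

\head{A speed limit across one light entry.} For the lower bound we join two heavy blocks by a path of light entries, one of which is smaller than the noise by a factor of about $n/\delta$. An average of the logarithmic scaling factors on either side can move only as fast as the error in this entry allows. A monotonicity property of the path keeps that error small during the whole run.

\section{Preliminary}

Let $V$ be the set of rows and columns, viewed as the vertices of the support graph. Sums over $i,j$ that involve entries run over its edges. A classical theorem states that $A$ can be scaled to $z$ if and only if some nonnegative matrix with the same support has marginals $z$, and that the scaled matrix $\pi=\pi(z)$ is then unique~\cite{Ide16}. Let $p\triangleq\pi/h$.

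\head{Tools for the iteration.} Write $A^{(k)}_{ij}=\pi_{ij}e^{\Delta_{ij}}$ with $\Delta_{ij}=a_i-b_j$. We call $\psi=(a,b)\in\mathbb R^V$ the \emph{potential} at time $k$. A row step changes only $a$, and a column step changes only $b$. Define
\[
\omega_k\triangleq\max_v\psi_v-\min_v\psi_v,\qquad
H_k\triangleq\KL\left(p\,\middle\Vert\,A^{(k)}/h\right)=\sum_{i,j}p_{ij}\left(e^{\Delta_{ij}}-1-\Delta_{ij}\right).
\]
These quantities, like $e_k$ and $D$, are unchanged when $z$ is multiplied by a constant. The following properties are standard; see~\cite{ANWR17,DGK18}.

\begin{fact}\label{fact-sk}
Assume $h=1$.
\begin{enumerate}
\item Normalizing a row or column moves its potential into the interval spanned by the potentials of its neighbours. In particular, $\omega_k\le D$ for $k\ge1$.
\item The sequence $e_k$ is nonincreasing.
\item The difference $H_k-H_{k+1}$ equals $\KL(r\Vert r(A^{(k)}))$ for odd $k$ and $\KL(c\Vert c(A^{(k)}))$ for even $k$. It is at least $e_k^2/2$, and $T(\eps)\le2\eps^{-2}\log(\kappa n)$.
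\item $H_k\le\sum_i(r_i(A^{(k)})-r_i)a_i-\sum_j(c_j(A^{(k)})-c_j)b_j\le e_k\omega_k/2$.
\item If $A$ is positive, then $D\le2\log\kappa$ and $\kappa^{-2}\le p_{ij}/(r_ic_j)\le\kappa^2$.
\end{enumerate}
\end{fact}

\head{Tools from electrical networks.} See~\cite{LP16} for background. For a set $F$ of edges, let $\pi^F=\prod_{e\in F}\pi_e$, and let $\tau$ be the sum of these products over all spanning trees. A \emph{$2$-forest} is a spanning forest with two components. For a $2$-forest $F$, let $X_F$ be the total $\pi$-mass of the edges between its components. Deleting an edge from a spanning tree gives a $2$-forest together with such an edge, so
\begin{equation}\label{eq-count}
\sum_F\pi^FX_F=(N-1)\tau.
\end{equation}
Let $R_{uv}$ be the effective resistance between $u$ and $v$ for the conductances $p$, and let $\cR\triangleq\max_{u,v}R_{uv}$. Kirchhoff's formula states that
\begin{equation}\label{eq-kirchhoff}
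R_{uv}=\frac h\tau\sum_{F\text{ separates }u,v}\pi^F.
\end{equation}
Dirichlet's principle gives, for every $\psi\in\mathbb R^V$,
\begin{equation}\label{eq-dirichlet}
(\psi_u-\psi_v)^2\le R_{uv}\sum_{i,j}p_{ij}(\psi_i-\psi_j)^2.
\end{equation}
Taking indicator vectors shows that $R_{uv}\ge1$ for $u\ne v$, and that every cut has $p$-mass at least $1/\cR$. Hence the edges with $p_e\ge1/(N^2\cR)$ connect $V$. We call them \emph{heavy}.

\head{Properties of smooth distributions.}

\begin{fact}\label{fact-smooth}
Every $\sigma$-smooth distribution satisfies $N\le4\Phi$. The Laplace perturbation of a point of total mass $\bar h$ satisfies $\Phi\le\bar h/\sigma+N/2$.
\end{fact}

Both facts are proved in Appendix~\ref{app-facts}.

\section{Upper bounds}\label{sec-upper}

Theorem~\ref{thm-main} rests on the following estimate, in which the entries of $A$ do not appear.

\begin{theorem}\label{thm-resistance}
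Let $A$ be a nonnegative matrix and let $z$ be $\sigma$-smooth. For every $x\ge1$,
\[
\Pr[\cR\ge x]=O\left(\frac{N\Phi\log N}{x}\right),\qquad
\E\left[\cR\cdot\id{\cR\le x}\right]=O(N\Phi\log(2x)).
\]
\end{theorem}

This also bounds the spectral gap $1-s_2^2$, where $s_2$ is the second singular value of the matrix $(\pi_{ij}/\sqrt{r_ic_j})$. Indeed, the gap is the minimum of $\sum_{i,j}p_{ij}(a_i-b_j)^2/\mathrm{Var}_{r/h}(a)$, which is at least $1/\cR$ by \eqref{eq-dirichlet}.

\subsection{The Resistance of the Limit Matrix}

We first bound the contribution to \eqref{eq-kirchhoff} of the forests whose cut mass lies in a given range.

\begin{lemma}\label{lem-band}
For $0<\alpha\le\beta\le1/2$,
\[
\E\left[\frac h\tau\sum_F\pi^F\cdot\id{\alpha\le X_F/h\le\beta}\right]=O\left(N\Phi\log\frac{4\beta}{\alpha}\right).
\]
\end{lemma}

\begin{proof}
Fix $v_0\in V$. For $\varphi\in\mathbb R^V$ with $\varphi_{v_0}=0$, put $\pi_{ij}=A_{ij}e^{\varphi_i-\varphi_j}$, and let $z(\varphi)$ be the marginals of this matrix. The scaled matrix is unique and the graph is connected, so $\varphi\mapsto z(\varphi)$ is a bijection onto $\cK$. If $L$ is the Laplacian with edge weights $\pi$, then
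\begin{equation}\label{eq-derivative}
dr_i=(L\,d\varphi)_i,\qquad dc_j=-(L\,d\varphi)_j.
\end{equation}
Use $(z_v)_{v\ne v_0}$ as coordinates on $\cK$. By the matrix-tree theorem, the Jacobian determinant has absolute value $\tau>0$. The expectation in the lemma therefore equals
\begin{equation}\label{eq-integral}
\sum_F\int\pi^F\,h\,\rho\cdot\id{\alpha\le X_F/h\le\beta}\,d\varphi.
\end{equation}

Fix $F$, let $U$ be its component not containing $v_0$, and consider a line $\varphi+s\mathbf 1_U$, $s\in\mathbb R$. Only the edges of the cut vary along this line. Thus $\pi^F$ is constant, and
\[
X(s)\triangleq X_F=X^+e^s+X^-e^{-s},\qquad h(s)=h_0+X(s),
\]
for constants $X^+,X^-,h_0\ge0$ with $X^++X^->0$. Let $I=\{s\mid\alpha\le X(s)/h(s)\le\beta\}$. We claim that
\begin{equation}\label{eq-line}
\int_Ih\rho\,ds\le\frac{1+2e^6\log(4\beta/\alpha)}{\sigma}\int_{\mathbb R}hX\rho\,ds.
\end{equation}

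For $s\in I$ we have $h_0\le h(s)\le2h_0$, because $\beta\le1/2$. So one of $X^+e^s$ and $X^-e^{-s}$ lies in $[\alpha h_0/2,\,2\beta h_0]$. It follows that $I$ has measure at most $2\log(4\beta/\alpha)$.

The part of $I$ where $X>\sigma$ contributes at most $\sigma^{-1}\int hX\rho\,ds$. Now let $s$ be a point with $X(s)\le\sigma$. Since $X$ is continuous and unbounded, there is an interval $I'$ on which $X$ has range $[\sigma,2\sigma]$. Since $|X'|\le X$, we have $\int_{I'}X\,ds\ge\sigma$. For $s'\in I'$,
\[
h(s')\ge h(s),\qquad\norm{z(s')-z(s)}_1\le2X(s)+2X(s')\le6\sigma.
\]
By \eqref{eq-smooth}, $\rho(s')\ge e^{-6}\rho(s)$. Hence $\int hX\rho\ge e^{-6}\sigma\,h(s)\rho(s)$. Together with the bound on the measure of $I$, this proves \eqref{eq-line}.

Multiply \eqref{eq-line} by $\pi^F$, integrate over all parallel lines, and sum over $F$. By \eqref{eq-count}, the quantity \eqref{eq-integral} is at most $O(\log(4\beta/\alpha))$ times
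\[
\frac1\sigma\int h\rho\sum_F\pi^FX_F\,d\varphi=\frac{N-1}{\sigma}\int h\rho\,\tau\,d\varphi=(N-1)\Phi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-resistance}]
Let $4N\le x_1\le x_2$, and suppose that $x_1\le\cR\le x_2$. By \eqref{eq-kirchhoff}, $\cR\le(h/\tau)\sum_F\pi^F$. By \eqref{eq-count}, the forests with $X_F/h>2N/x_1$ contribute at most $x_1/2\le\cR/2$ to the right-hand side. Every forest has $X_F/h\ge1/\cR\ge1/x_2$. Lemma~\ref{lem-band} with $\alpha=1/x_2$ and $\beta=2N/x_1$ gives
\[
\E\left[\cR\cdot\id{x_1\le\cR\le x_2}\right]=O\left(N\Phi\log(8Nx_2/x_1)\right).
\]
For $x\ge4N$, the choice $x_1=4N$, $x_2=x$ proves the second claim. The choice $x_1=2^tx$, $x_2=2^{t+1}x$ shows that $\Pr[2^tx\le\cR\le2^{t+1}x]=O(2^{-t}N\Phi\log N/x)$, and summing over $t\ge0$ proves the first. For $x<4N$ both claims are trivial, since $\Phi\ge1/2$.
\end{proof}

\subsection{From Resistance to Convergence}

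This subsection is deterministic, and we assume $h=1$.

\begin{lemma}\label{lem-growth}
For every $k\ge0$,
\[
e_k\ge\min\left\{1/\cR,\ \sqrt{H_k/\cR}\right\}\qquad\text{and}\qquad e_k\ge\min\{1,\omega_k/2\}/\cR.
\]
\end{lemma}

\begin{proof}
We may assume $\omega_k>0$, and then $H_k>0$. Choose $u,v$ with $\psi_u-\psi_v=\omega_k$, and let $g$ be the voltage of the unit current from $u$ to $v$. Then
\[
\sum_{i,j}p_{ij}(g_i-g_j)\Delta_{ij}=\omega_k,\qquad\sum_{i,j}p_{ij}(g_i-g_j)^2\le\cR,\qquad|g_i-g_j|\le\cR.
\]
For $y\ge-1$ and real $\Delta$,
\[
y\Delta-(e^\Delta-1-\Delta)\le(1+y)\log(1+y)-y\le y^2.
\]
Apply this with $y=\lambda(g_i-g_j)$, where $0<\lambda\le1/\cR$, and sum with weights $p_{ij}$. This gives $\lambda\omega_k\le H_k+\lambda^2\cR$. Recall also that $e_k\ge2H_k/\omega_k$ by Fact~\ref{fact-sk}(4).

If $H_k\ge1/\cR$, take $\lambda=1/\cR$. Then $\omega_k\le2\cR H_k$, so $e_k\ge1/\cR$. Otherwise take $\lambda=\sqrt{H_k/\cR}$. Then $\omega_k\le2\sqrt{\cR H_k}$, so $e_k\ge\sqrt{H_k/\cR}\ge\omega_k/(2\cR)$.
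\end{proof}

\begin{lemma}\label{lem-convergence}
$T(\eps)=O(\cR(D+\log(1/\eps)))$.
\end{lemma}

\begin{proof}
If $D=0$, then $A^{(1)}=\pi$. Otherwise we use $H_k-H_{k+1}\ge e_k^2/2$ in three phases.

For $k\ge1$ we have $e_k\ge2H_k/D$, so $1/H_{k+1}\ge1/H_k+2/D^2$. After $\lceil\cR D\rceil$ such steps, $H_k\le D/(2\cR)$.

While $H_k\ge1/\cR$, Lemma~\ref{lem-growth} shows that each step lowers $H_k$ by at least $1/(2\cR^2)$. This second phase lasts at most $\cR D$ steps.

Afterwards the same lemma gives $H_{k+1}\le(1-1/(2\cR))H_k$. After $\lceil2\cR\log(2/\eps^2)\rceil$ more steps, $e_k^2\le2H_k\le\eps^2$.
\end{proof}

\begin{lemma}\label{lem-range}
$D\le3N\log(\kappa N\cR)$.
\end{lemma}

\begin{proof}
On the support we have $1\ge A^{(0)}_{ij}\ge r_i/(\kappa n)\ge1/(\kappa N\cR)$. If rows $i$ and $i'$ are joined to a column $j$ by heavy edges, then
\[
\frac{x_i}{x_{i'}}=\frac{p_{ij}}{p_{i'j}}\cdot\frac{A^{(0)}_{i'j}}{A^{(0)}_{ij}}\le\kappa N^3\cR^2.
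\]
Any two rows are linked by fewer than $N$ such pairs.
\end{proof}

\subsection{Combining the Estimates}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Theorem~\ref{thm-resistance}, $\cR=O(N\Phi\log N/\delta)$ with probability at least $1-\delta$. Lemmas~\ref{lem-convergence} and~\ref{lem-range} and Fact~\ref{fact-sk}(5) give the bounds on $T(\eps)$ and $D$.

For the expectation, put $T_0=2\eps^{-2}\log(\kappa N)$, $B=N^2\Phi T_0$ and $\Lambda=\log(\kappa N\Phi/\eps)$, so that $\log(2B)=O(\Lambda)$. We always have $T(\eps)\le T_0$. If $\cR\le B$, the two lemmas give $T(\eps)=O(N\Lambda\cR)$. By Theorem~\ref{thm-resistance},
\[
\E[T(\eps)]\le O(N\Lambda)\,\E\left[\cR\cdot\id{\cR\le B}\right]+T_0\Pr[\cR>B]=O(N^2\Phi\Lambda^2).\qedhere
\]
\end{proof}

\subsection{Positive Matrices}

For positive $A$ we use the mean resistance $\bR\triangleq h^{-2}\sum_{i,j}r_ic_jR_{ij}\ge1$.

\begin{lemma}\label{lem-mean}
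If $A$ is positive and $z$ is $\sigma$-smooth, then $\E[\bR]\le12\Phi(1+\log\kappa)$.
\end{lemma}

\begin{proof}
Fix $i,j$, and let $\partial$ be the derivative in the direction that increases $r_i$ and $c_j$ at unit rate. By \eqref{eq-derivative}, $\partial\varphi$ is the voltage of a unit current from $i$ to $j$ for the conductances $\pi$. Hence $\partial\log\pi_{ij}=R_{ij}/h$. Put $w=r_ic_j/h$ and $q=\log(\pi_{ij}/w)$. Then
\[
h^{-2}r_ic_jR_{ij}=w\,\partial q+\partial w,\qquad0\le\partial w\le(r_i+c_j)/h,
\]
and $|q|\le2\log\kappa$ by Fact~\ref{fact-sk}(5).

Here $\cK$ consists of all positive points of the hyperplane. It is thus a union of rays in the direction of $\partial$, each starting where $r_i$ or $c_j$ vanishes. The function $w\rho$ is locally Lipschitz and tends to $0$ at the start of each ray. On almost every ray it is integrable, so it also tends to $0$ along a sequence going to infinity. By \eqref{eq-smooth}, $|\partial(w\rho)|\le(\partial w+2w/\sigma)\rho$. Integration by parts along the rays gives
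\[
\E\left[h^{-2}r_ic_jR_{ij}\right]\le\E[\partial w]+2\log\kappa\cdot\E[\partial w+2w/\sigma].
\]
Now sum over $i,j$. The terms $w$ sum to $h$, and the terms $(r_i+c_j)/h$ sum to $N$. So $\E[\bR]\le N+2(N+2\Phi)\log\kappa$, and $N\le4\Phi$ finishes the proof.
\end{proof}

The last step compares a variance with the potential $H_k$, as Chizat, Delalande and Va\v{s}kevi\v{c}ius~\cite{CDV24} do in a continuous setting.

\begin{proof}[Proof of Theorem~\ref{thm-positive}]
Fix $z$ and assume $h=1$. Let $k\ge1$ be odd; even $k$ is symmetric. Put $u_i=r_i(A^{(k)})/r_i$ and $\bar a=\sum_ir_ia_i$. By Fact~\ref{fact-sk},
\[
H_k-H_{k+1}=\sum_ir_i(u_i-1-\log u_i),\qquad H_k\le\sum_ir_i(u_i-1)(a_i-\bar a).
\]
By \eqref{eq-dirichlet} and the inequality $e^\Delta-1-\Delta\ge\Delta^2/(2+|\Delta|)$,
\[
\sum_ir_i(a_i-\bar a)^2\le\sum_{i,j}r_ic_j(a_i-b_j)^2\le\bR\sum_{i,j}p_{ij}\Delta_{ij}^2\le\bR(2+D)H_k.
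\]
For $u>0$ and $y\le1/2$ we have $(u-1)y-(u-1-\log u)\le-y-\log(1-y)\le y^2$. Apply this with $y=\lambda(a_i-\bar a)$ and $\lambda=1/(2\bR(2+D))$, and sum with weights $r_i$. We obtain
\[
\lambda H_k\le H_k-H_{k+1}+\lambda H_k/2,\qquad\text{that is,}\qquad H_{k+1}\le(1-\lambda/2)H_k.
\]
Since $H_1\le D\le2\log\kappa$ and $e_k^2\le2H_k$, it follows that $T(\eps)=O(\bR\,\ell\log(\ell/\eps))$. Taking expectations and using Lemma~\ref{lem-mean} proves the theorem.
\end{proof}

\begin{remark*}
For positive $A$, the noise need not be conditioned. Let $(r,c')$ have a density $\rho$ satisfying \eqref{eq-smooth} on the whole positive orthant. An example is given by independent coordinates $|\bar z_v+\sigma\xi_v|$ with standard Laplace variables $\xi_v$. Put $t=\norm{c'}_1/\norm r_1$ and $c=c'/t$. Given $t$, the pair $(r,c)$ has density proportional to $h\,\rho(r,tc)$, and the second factor satisfies \eqref{eq-smooth} with $\sigma/\max\{1,t\}$. The factor $h$ does not affect Lemma~\ref{lem-band} or the bound $N\le4\Phi$, whose proofs bound the density from below only at points of larger mass. It adds $2\log\kappa$ to the bound of Lemma~\ref{lem-mean}. These estimates are linear in $\Phi$, so we may average over $t$. Theorems~\ref{thm-main} and~\ref{thm-positive} then hold with $\Phi=\E[\max\{\norm r_1,\norm{c'}_1\}]/\sigma$.
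\end{remark*}

\section{Lower bounds}\label{sec-lower}

\subsection{A Tight Example for General Matrices}

Let $A_{ii}=1$ and $A_{i+1,i}=1/\kappa$, and let all other entries be $0$. The support graph is the path
\[
\text{row }1,\ \text{column }1,\ \text{row }2,\ \text{column }2,\ \dots,\ \text{row }n,\ \text{column }n.
\]
Let $f_1,\dots,f_{2n-1}$ be the entries of $\pi$ along this path, so that $f_{2i-1}=\pi_{ii}$ and $f_{2i}=\pi_{i+1,i}$. Let $z$ be the Laplace perturbation of $\bar r=\bar c=(n,0,\dots,0,n)$. By Fact~\ref{fact-smooth}, $\Phi\le3n/\sigma$. Recall that $M=n/(\sigma\delta)\ge32n$.

\begin{lemma}\label{lem-event}
With probability at least $\delta$, all of the following hold:
\[
f_1,f_{2n-1}\ge n/2,\qquad h\le8n,\qquad1/M\le f_t\le2n\ \text{ for all }t,\qquad f_{2l}\le32/M\ \text{ for some }l.
\]
\end{lemma}

\begin{proof}
The map $f\mapsto z$ is a linear bijection from the positive orthant onto $\cK$. With $G(x,y)=|x-n|+|x+y-n|+y$,
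\[
\norm{z-\bar z}_1=G(f_1,f_2)+2\sum_{t=3}^{2n-3}f_t+G(f_{2n-1},f_{2n-2}).
\]
So the interior entries $f_3,\dots,f_{2n-3}$ and the two end pairs are all independent, and the interior entries are exponential with mean $\sigma/2$.

There are $n-3\ge n/2$ interior entries of even index. One of them is at most $32/M$ with probability at least $1-e^{-32\delta}\ge16\delta$. By Markov's inequality, the interior entries sum to at most $2n$ with probability at least $1/2$. Both events are decreasing, so by Harris' inequality they hold together with probability at least $8\delta$. Some interior entry is below $1/M$ with probability at most $4\delta$. Hence all conditions on the interior hold with probability at least $4\delta$.

The pair $((f_1-n)/\sigma,\,f_2/\sigma)$ has density proportional to $e^{-|x|-|x+y|-y}$ on $x>-n/\sigma$, $y>0$. For large $n$, it lies in $[-n/2,n/2]\times[1/n,n]$ with probability at least $1/2$. The same holds at the other end, and these events imply the remaining conditions.
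\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Assume the event of Lemma~\ref{lem-event}. Then $\cR=h\sum_t1/f_t\le16n^2M\le M^3$, and any two of the $f_t$ have ratio at most $M^2\le\sqrt\kappa$.

At time $0$, comparing the two entries of row $i\ge2$ gives
\[
b_{i-1}-b_i=\log(\kappa f_{2i-2}/f_{2i-1})\in\left[\tfrac12\log\kappa,\tfrac32\log\kappa\right].
\]
By Fact~\ref{fact-sk}(1), the potential is nonincreasing along the path at time $0$ and at all later times. Moreover, $\omega_0\ge\frac{n-1}{2}\log\kappa$ and $D\le\omega_0\le\frac32n\log\kappa$.

Let $l$ be as in the lemma. Let $I$ be the set of rows $i\le l$ and $J$ the set of columns $j>l$. At time $k$, define
\[
Q_k\triangleq\frac{\sum_{i\in I}r_ia_i}{\sum_{i\in I}r_i}-\frac{\sum_{j\in J}c_jb_j}{\sum_{j\in J}c_j}.
\]
The first row and the last column have weight at least $1/16$ in these averages. Monotonicity therefore gives
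\[
\omega_k/16\le Q_k\le\omega_k,\qquad0\le b_l-a_{l+1}\le Q_k.
\]
In particular, $Q_0\ge\frac{n-1}{32}\log\kappa\ge2$. The deficit of the light entry satisfies
\[
0\le y_k\triangleq f_{2l}-A^{(k)}_{l+1,l}=f_{2l}\left(1-e^{a_{l+1}-b_l}\right)\le\frac{32}{M}\min\{1,Q_k\}.
\]

If the columns of $A^{(k)}$ are correct, then $\sum_{i\in I}(r_i(A^{(k)})-r_i)=y_k$. The next step lowers $a_i$ by $\log(r_i(A^{(k)})/r_i)\le r_i(A^{(k)})/r_i-1$. So it lowers $Q_k$ by at most $y_k/\sum_{i\in I}r_i\le2y_k/n$. If the rows are correct, then $\sum_{j\in J}(c_j(A^{(k)})-c_j)=y_k$, and the same bound follows. With $\gamma=64/(nM)$, we conclude that
\[
Q_{k+1}\ge Q_k-\gamma\min\{1,Q_k\},\qquad\text{and so}\qquad Q_k\ge\max\left\{Q_0-\gamma k,\ (1-\gamma)^kQ_0\right\}.
\]

Suppose that $e_k\le\eps\le M^{-6}$. By Lemma~\ref{lem-growth}, $\min\{1,\omega_k/2\}\le\eps M^3\le\sqrt\eps$, so $Q_k\le2\sqrt\eps\le1$. The two lower bounds on $Q_k$ now give $k\ge Q_0/(2\gamma)$ and $k\ge\log(1/\eps)/(4\gamma)$. Since $1/\gamma=n^2/(64\sigma\delta)$, the theorem follows.
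\end{proof}

\subsection{An Example for Positive Matrices}

\begin{proof}[Proof of Theorem~\ref{thm-lower-positive}]
Let $A$ have diagonal entries $1$ and off-diagonal entries $1/\kappa$, and let $\bar z=(1,1,1,1)$. As $\sigma\to0$, the law of $(z-\bar z)/\sigma$ converges to a fixed law with positive density on the hyperplane. So with probability $\Omega(1)$ we have $\norm{z-\bar z}_\infty\le2\sigma$ and $c_1-r_1\ge\sigma$. This and Fact~\ref{fact-smooth} also give $\Phi=\Theta(1/\sigma)$.

Assume this event. Each column sum of $A^{(0)}$ is a convex combination of $r_1$ and $r_2$, so $he_k\le he_0\le8\sigma$ for all $k$. Each iteration therefore multiplies an entry by at most $1+O(\sigma)$. Initially $A^{(0)}_{21}\le2/\kappa$. If $e_k\le\sigma/6$, then $h\le3$ gives
\[
A^{(k)}_{21}\ge c_1(A^{(k)})-r_1(A^{(k)})\ge\sigma/2.
\]
Hence $(1+O(\sigma))^k\ge\sigma\kappa/4\ge\sqrt\kappa/4$, and $k=\Omega(\sigma^{-1}\log\kappa)$.
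\end{proof}

\appendix

\section{Proofs of Facts 2.1 and 2.2}\label{app-facts}

\subsection*{Proof of Fact~\ref{fact-sk}}

(1) Normalizing row $i$ sets $e^{-a_i}=\sum_j(p_{ij}/r_i)e^{-b_j}$, and normalizing column $j$ sets $e^{b_j}=\sum_i(p_{ij}/c_j)e^{a_i}$. Both are weighted averages. At time $0$ the vector $a$ has range $D$, so $\omega_k\le\omega_1=D$ for $k\ge1$.

(2) A step changes the matrix by exactly $e_k$ in entrywise $\ell_1$-norm. It therefore moves the previously correct marginal by at most $e_k$.

(3) We have $H_k-H_{k+1}=\sum_{i,j}p_{ij}\log(A^{(k+1)}_{ij}/A^{(k)}_{ij})$, which is the stated divergence. Pinsker's inequality bounds it below by $e_k^2/2$. Since $p_{ij}\le r_i\le\kappa nA^{(0)}_{ij}$ on the support, $H_0\le\log(\kappa n)$. Summing over $k$ bounds $T(\eps)$.

(4) The middle expression equals $\sum_{i,j}(A^{(k)}_{ij}-p_{ij})\Delta_{ij}=H_k+\KL(A^{(k)}\Vert p)$. One of its two sums vanishes. The coefficients of the other add up to $0$ and have $\ell_1$-norm $e_k$.

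(5) Scaling preserves cross-ratios, so $p_{ij}p_{i'j'}$ and $p_{ij'}p_{i'j}$ are within a factor $\kappa^2$ of each other. Summing over $i'$ and $j'$ compares $p_{ij}$ with $r_ic_j$. Summing over $j'$ alone gives $p_{ij}/r_i\le\kappa^2p_{i'j}/r_{i'}$, and the formula for $e^{-a_i}$ then gives $D\le2\log\kappa$.

\subsection*{Proof of Fact~\ref{fact-smooth}}

For $\lambda>1$ we have $\rho(\lambda z)\ge\rho(z)e^{-2(\lambda-1)h/\sigma}$. Integrating over the cone $\cK$ and applying Jensen's inequality gives $\lambda^{-(N-1)}\ge e^{-2(\lambda-1)\Phi}$. Letting $\lambda\to1$ yields $N-1\le2\Phi$, so $N\le4\Phi$.

For the Laplace perturbation, convexity implies that each ray from $\bar z$ meets $\cK$ in an initial segment. Given the ray, $\norm{z-\bar z}_1$ is thus a Gamma variable of shape $N-1$ and scale $\sigma$, truncated from above. Its mean is at most $\sigma N$. Finally, $h\le\bar h+\norm{z-\bar z}_1/2$.

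\section{Proof of Theorem 1.5}\label{app-application}

The input of stage $s$ is a diagonal scaling of the fixed matrix $\exp(-2^sC/W)$, so the two have the same limit. Let $\cR_s$ be the largest resistance of this limit. By Theorem~\ref{thm-resistance}, a union bound and Markov's inequality, with probability at least $1-\delta$,
\begin{equation}\label{eq-stages}
\max_s\cR_s\le\frac1{2\eps},\qquad\sum_{s=0}^S\cR_s=O\left(\frac{SN\Phi\log(1/\eps)}{\delta}\right).
\end{equation}
Assume \eqref{eq-stages}, and normalize $h=1$.

\subsection*{The number of iterations}
Stage $0$ has $D\le2$. Consider a stage $s\ge1$ with limit $p$. Let $P$ be the previous output, and write $P_{ij}^2=p_{ij}e^{a_i-b_j}$. Let $\Gamma>0$ be a gap between consecutive values of the potential $(a,b)$, and let $U$ be the set of vertices above this gap. For a matrix, let $\mathrm{out}$ be its mass on the pairs with $i\in U$ and $j\notin U$, and let $\mathrm{in}$ be its mass on the pairs with $i\notin U$ and $j\in U$. By the definition of $\Gamma$ and the Cauchy--Schwarz inequality,
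\[
\mathrm{out}(p)\le e^{-\Gamma},\qquad\mathrm{in}(P)\le Ne^{-\Gamma/2}.
\]
The difference $\mathrm{out}-\mathrm{in}$ equals the row sums in $U$ minus the column sums in $U$. Its values for $p$ and $P$ thus differ by at most $\eps$, so $\mathrm{in}(p)\le\mathrm{out}(p)+\mathrm{in}(P)+\eps$. Hence
\[
1/\cR_s\le\mathrm{in}(p)+\mathrm{out}(p)\le2Ne^{-\Gamma/2}+\eps,
\]
and $\Gamma\le2\log(4N\cR_s)$. There are fewer than $N$ gaps, and normalization does not increase the range of the potential. So every stage has $D=O(N\log(1/\eps))$. Lemma~\ref{lem-convergence} and \eqref{eq-stages} give the claimed total.

\subsection*{Rounding}
The dual problem maximizes $\sum_ir_i\alpha_i-\sum_jc_j\beta_j$ subject to $C_{ij}-\alpha_i+\beta_j\ge0$. We call these differences slacks. Let $\eta=W/2^S\le1/(10N\log(N/\eps))$, and write the last limit as $p_{ij}=\exp((\alpha_i-\beta_j-C_{ij})/\eta)$ with $\alpha_1=0$. The final potentials of the algorithm are obtained by writing its output in the same way. By Lemma~\ref{lem-growth} and \eqref{eq-stages}, the output has $\omega_k\le1$, so they are within $\eta\le1/20$ of $(\alpha,\beta)$.

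All slacks of $(\alpha,\beta)$ are nonnegative, because $p_{ij}\le1$. On a spanning tree of heavy edges they are at most $\eta\log(N^2\cR_S)\le1/(5N)$. As $C$ is integral, each coordinate of $(\alpha,\beta)$ is within $1/5$ of an integer, and rounding the final potentials returns these integers. The rounded slacks are integers within $2/5$ of the original ones. They are therefore nonnegative, and they vanish on the tree.

The entries of $p$ with positive rounded slack have total mass at most $N^2e^{-3/(5\eta)}\le N^2(\eps/N)^{12}<1/(N^2\cR_S)$. Delete each such entry $(i,j)$, and alternately add and subtract its mass along the tree path from $i$ to $j$. The result is a nonnegative matrix with marginals $(r,c)$, supported on pairs of zero rounded slack. By complementary slackness, the rounded potentials are optimal.

\end{document}
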